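# Quantum phases of the $\mathcal{PT}$-symmetric transverse-field Ising chain: proofs for chains of every even length

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the transverse-field Ising chain with coupling $J$ and staggered gain and loss $\gamma$, both in units of the transverse field. Its phase diagram was obtained earlier by diagonalizing short chains. We derive rigorous results that are uniform in the chain length. For every $J>0$ and every $\gamma$ the ground state is nondegenerate and its energy is real. For $J<0$ the ground state breaks $\mathcal{PT}$ symmetry at exactly one threshold, and the exceptional line ends in a cusp with exponent $2/3$. The chain is a gapped paramagnet inside an explicit astroid and an explicit ellipse. For small $J>0$ the paramagnet extends beyond the exceptional point of a single qubit, at least to $\gamma=1+cJ^{2/3}$. The chain is ordered when $|J|$ is large, and for every $J\neq0$ when $\gamma$ is large. For each $\gamma>1$ we find the exact order parameter in the weak-coupling scaling limit and show that it is positive.

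**Keywords:** quantum phase transition; $\mathcal{PT}$ symmetry; Ising chain; Lee–Yang zeros; spectral gap

## 1. Introduction

A quantum phase transition is a property of an infinite system, so establishing one requires control over arbitrarily long chains [1]. For the transverse-field Ising chain this control comes from the free-fermion solution [2], which is lost in a longitudinal field.

Balanced gain and loss make the problem harder. They lead to non-Hermitian $\mathcal{PT}$-symmetric Hamiltonians [3], which have been realized with superconducting qubits [4]. The variational principle then fails, the path-integral weights are complex, and eigenvalues can merge at exceptional points.

Starkov, Fistul and Eremin [5] studied the Ising chain in an imaginary staggered longitudinal field, using diagonalization of up to 18 spins and the Bethe–Peierls approximation. For $J<0$ they found an exceptional line between a paramagnet and a $\mathcal{PT}$-broken antiferromagnet. For $J>0$ they found no $\mathcal{PT}$ breaking, and a reentrant ferromagnet–paramagnet–ferromagnet sequence for $\gamma$ slightly above 1. The case $J<0$ is equivalent to the Yang–Lee chain, which has been studied numerically and perturbatively [6]. The classical analogue of the case $J>0$ has been treated by series and numerical methods [7]. We know of no earlier proof of the features found for $J>0$.

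Our main tool is the Lee–Yang property [8, 9]. It was recently shown to give a spectral gap in a nonzero *real* field [10–12]. The present model has no real field, so we continue that bound to zero field by subharmonicity. This idea goes back to Penrose and Lebowitz [13]; see [14] for recent related work on classical models.

In this paper we prove the existence of all the phases proposed in [5] and give explicit bounds on their extent. We also obtain the cusp exponent and the weak-coupling order parameter. The main new step concerns $\gamma>1$, where an isolated qubit has complex energies and there is no gapped product state to expand around. There we show that the propagator over a suitable *finite* time has positive entries, although its generator has negative off-diagonal entries. One claim of [5], the return of order at small $J$ for $\gamma$ just above 1, is proved only in a scaling limit.

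Section 2 defines the model and the method. Section 3 treats the spectrum, the gap and the spin polarization. Section 4 assembles the phase diagram. Section 5 derives the explicit bounds from a recursion of Bethe–Peierls type, and Section 6 concludes.

## 2. Model and analytical procedure

Let $X_n,Y_n,Z_n$ be the Pauli matrices on a ring of even length $N\ge4$. The Hamiltonian of [5] is

$$H_{PT}=\sum_n\big[\Delta X_n+(-1)^{n-1}i\gamma Z_n\big]-J\sum_nZ_nZ_{n+1}.$$

We take $\Delta=1$, $\gamma\ge0$ and $J\ne0$. Conjugate by $\prod_nZ_n$ and, if $J<0$, also by $X_n$ on the odd sites. With a complex probe field $h$ added, the Hamiltonian becomes

$$H(h)=-\sum_n\big[X_n+(h+i\gamma_n)Z_n\big]-|J|\sum_nZ_nZ_{n+1},\qquad 
\gamma_n=\begin{cases}(-1)^n\gamma,&J>0,\\ \gamma,&J<0.\end{cases}\tag{1}$$

Thus $h$ couples to the ferromagnetic order parameter for $J>0$ and to the antiferromagnetic one for $J<0$.

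Order the eigenvalues $E_0,E_1,\dots$ by real part, counted with algebraic multiplicity, and put

$$u(h)=-\operatorname{Re}E_0(h),\qquad g(h)=\operatorname{Re}\big(E_1(h)-E_0(h)\big),\qquad g=g(0).$$

Let $\Theta$ be the global spin flip combined with complex conjugation. Then $\Theta H(h)\Theta^{-1}=H(-\bar h)$. In particular, $g>0$ implies that $E_0(0)$ is real.

To a vector $\psi$ associate the polynomial $p_\psi(z)=\sum_\sigma\psi(\sigma)\prod_{n:\sigma_n=-1}z_n$. Write $\psi\in\mathcal S_r$ if $p_\psi$ has no zero in the open polydisc $\mathbb D_r^N$. The set $\mathcal S_r\cup\{0\}$ is closed, by Hurwitz's theorem. We also use Asano's theorem [9]: the componentwise product of vectors in $\mathcal S_r$ and $\mathcal S_{r'}$ lies in $\mathcal S_{rr'}$.

The first lemma adapts the argument of Bravyi, Gosset, Liu and Wong [11] to complex fields (see also [12]). We claim no novelty for it.

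**Lemma 1.** *Let $H=-\sum(X_n+h_nZ_n)-\sum J_nZ_nZ_{n+1}$ with $J_n\ge0$ and $\operatorname{Re}h_n\ge\mu>0$. Then $\operatorname{Re}(E_1-E_0)\ge2\mu$. The vectors $\psi_t=e^{-tH}|{+}\cdots{+}\rangle$ lie in $\mathcal S_{r_\mu}$, where $r_\mu=\mu+\sqrt{1+\mu^2}$. Up to scalar factors they converge to the ground state $R$.*

*Proof.* Under the one-site evolution, $w=\psi_-/\psi_+$ obeys $\dot w=1-w^2-2h_nw$. Hence $\frac d{dt}\log|w|\le\big||w|-|w|^{-1}\big|-2\mu$. The factors $e^{sZ_nZ_{n+1}}$ with $s\ge0$ preserve every $\mathcal S_r$, by Asano's theorem. By the Trotter formula, $e^{-tH}$ therefore maps $\mathcal S_{r(0)}$ into $\mathcal S_{r(t)}$, where
$$\dot r/r=2\mu-|r-1/r|.$$
Since $r_\mu$ is a fixed point, $\psi_t\in\mathcal S_{r_\mu}$.

For any vector $\phi$ put $\phi_t=e^{-tH}\phi$ and $f_t=p_{\phi_t}/p_{\psi_t}$. Let $d_t$ be the diameter of $f_t(\mathbb D_1^N)$, and take $r(0)=1$. If $c\notin f_t(\mathbb D_1^N)$, then $\phi_t-c\psi_t\in\mathcal S_1$, so $\phi_{t+s}-c\psi_{t+s}\in\mathcal S_{r(s)}$. Thus
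$$f_{t+s}(\mathbb D^N_{r(s)})\subset f_t(\mathbb D_1^N).$$
Schwarz's lemma for $\zeta\mapsto f_{t+s}(\zeta z)-f_{t+s}(\zeta z')$ gives $d_{t+s}\le d_t/r(s)$. Iterating with small $s$ gives $d_t\le d_0e^{-2\mu t}$.

It follows that $e^{-tH}\phi=f_t(0)\psi_t+O(e^{-2\mu t}\|\psi_t\|)$, with $f_t(0)$ bounded. Therefore $\|e^{-tH}\|=O(\|\psi_t\|)$ and $\|\wedge^2e^{-tH}\|=O(e^{-2\mu t}\|e^{-tH}\|^2)$. The second estimate gives the gap, by the spectral radius formula. The first shows that $\psi_0$ has a nonzero component along $R$. ∎

Since $H^T=H$, biorthogonal ground-state expectations are $\langle A\rangle=R^TAR/R^TR$. The componentwise squares of $\psi_t$ and $R$ lie in $\mathcal S_{r_\mu^2}$. Changing one variable of such a polynomial from $1$ to $-1$ multiplies it by $(1-w)/(1+w)$ with $|w|\le r_\mu^{-2}$. Hence

$$\operatorname{Re}\frac{\psi_t^TZ_n\psi_t}{\psi_t^T\psi_t}>0,\qquad \operatorname{Re}\langle Z_n\rangle>0,\qquad |\langle Z_n\rangle|,\ |\langle Z_nZ_{n+1}\rangle|\le C_\mu. \tag{2}$$

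By first-order perturbation theory, switching off a bond or switching on a positive boundary field changes $E_0$ by an amount bounded independently of $N$. So for $\operatorname{Re}h>0$ the limit $e(h)=\lim_NE_0(h)/N$ exists locally uniformly. It is the same for rings, open chains and chains with frozen $+$ boundary spins. We define the polarization and the order parameter by

$$m(h)=-\operatorname{Re}e'(h),\qquad m_*=\liminf_{h\downarrow0}m(h).$$

By Lemma 1 and the symmetry $\Theta$, the function $u$ is harmonic off the imaginary axis. Let $\delta_N$ be the supremum of those $\delta\ge0$ for which $u$ is harmonic on $\Omega_\delta=\mathbb C\setminus\{i\alpha:\alpha\in\mathbb R,\ |\alpha|\ge\delta\}$.

**Lemma 2.** *(a) $g\ge2\delta_N$. If $\inf_N\delta_N>0$, then $m_*=0$.*

*(b) One has $\delta_N\ge\delta$ if $g(i\alpha)>0$ for all $|\alpha|<\delta$. The same holds if, along a sequence $t\to\infty$, $\operatorname{Tr}e^{-tH(i\alpha)}\ne0$ for all $|\alpha|<\delta$.*

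*Proof.* (a) The function $-\operatorname{Re}(E_0+E_1)$ is the logarithm of the spectral radius of the holomorphic matrix $\wedge^2e^{-H(h)}$, so it is subharmonic. Hence $g(h)$ is superharmonic on $\Omega_\delta$ for $\delta<\delta_N$. Lemma 1 gives $g(h)\ge2|\operatorname{Re}h|$.

The function $2\operatorname{Re}\sqrt{h^2+\delta^2}$ is harmonic on $\Omega_\delta$, vanishes on the slits, and equals $2|\operatorname{Re}h|+o(1)$ at infinity. By the minimum principle it lies below $g(h)$. Setting $h=0$ gives the gap bound.

If $\inf_N\delta_N>0$, the functions $u/N$ are harmonic and uniformly bounded on a fixed disc, and even in $\operatorname{Re}h$. Therefore $m(h)=O(h)$.

(b) In the first case $E_0$ is analytic near the segment. In the second, the Lee–Yang theorem shows that $t^{-1}\log|\operatorname{Tr}e^{-tH(h)}|$ is harmonic on $\Omega_\delta$. These functions are locally bounded above and converge to $u$ off the axis. By Harnack's principle and continuity, $u$ is harmonic on $\Omega_\delta$. ∎

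## 3. Results

### 3.1. Energy spectrum

We first take $J>0$. We write states as matrices, as in Lieb's reflection method [15], and apply Perron–Frobenius theory for positive maps [16].

**Theorem 1.** *For $J>0$, every $\gamma$ and every real $h$, the eigenvalue $E_0$ is real and $g(h)>0$. This holds for rings and for open chains of even length. For open chains and even $\ell$,*
$$E_0^{\rm open}(2\ell)\le2E_0^{\rm open}(\ell).\tag{3}$$

*Proof.* Let $N=2\ell$. The reflection $n\mapsto N+1-n$ reverses $\gamma_n$. View a state as a matrix $\Psi$, with rows labelled by the spins $1,\dots,\ell$ and columns by their mirror images. Let $-G$ be the Hamiltonian of the left half. Then $-H$ acts as

$$\mathcal L\Psi=G\Psi+\Psi G^\dagger+J\,(Z_1\Psi Z_1+Z_\ell\Psi Z_\ell).$$

For an open chain the term with $Z_1$ is absent.

Every term of the Dyson series in the last bracket preserves positive semidefiniteness. With $Z(s)=e^{-sG}Z_\ell e^{sG}$ and vectors $x,y\ne0$, we get

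$$\langle y|e^{t\mathcal L}(|x\rangle\langle x|)|y\rangle\ge\sum_{k\ge0}J^k\int_{0<s_1<\dots<s_k<t}\big|\langle y|e^{tG}Z(s_k)\cdots Z(s_1)|x\rangle\big|^2ds .$$

Suppose the right side vanishes. By analyticity, $\langle y|e^{tG}A|x\rangle=0$ for every $A$ in the algebra $\mathcal A$ generated by the $Z(s)$.

This algebra is stable under $[G,\cdot]$. If it contains $Z_n$, it contains $[G,Z_n]\propto Y_n$, and so every operator on site $n$. If it contains every operator on sites $n,\dots,\ell$, then $[G,X_n]$ yields $Y_nZ_{n-1}$, and so $Z_{n-1}$. Thus $\mathcal A$ is the full matrix algebra, which is a contradiction.

So $e^{t\mathcal L}$ maps nonzero positive semidefinite matrices to positive definite ones. By the Perron–Frobenius theorem for cones, it has an algebraically simple, strictly dominant eigenvalue with a positive definite eigenvector. The corresponding eigenvalue of $\mathcal L$ is real, because $\mathcal L$ preserves Hermiticity.

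Finally, $e^{t\mathcal L}\Psi\ge e^{tG}\Psi e^{tG^\dagger}$ for $\Psi\ge0$. Taking for $\Psi$ the projector on the ground state of the left half gives (3). ∎

For $J<0$ we use a theorem of Camia, Jiang and Newman [17]: in a finite Ising ferromagnet, the modulus of the first Lee–Yang zero in a uniform field is nonincreasing in each coupling.

**Theorem 2.** *For $J<0$ there is a threshold $\gamma_N>0$ with the following properties.*

- *For $\gamma<\gamma_N$, the energy $E_0$ is real and $g\ge2(\gamma_N-\gamma)$.*
- *For every $\gamma>\gamma_N$, a non-real conjugate pair has the lowest real part.*
- *At $\gamma_N$, the energy $E_0$ has a branch point.*

*The threshold is nonincreasing in $|J|$, and*
$$\gamma_N^2\le\gamma_d^2:=\max_{x>0}\Big[\frac{x}{x+2|J|}-\frac{x^2}4\Big].\tag{4}$$

*Proof.* Here $E_0=\mathcal E(\zeta)$ depends only on $\zeta=h+i\gamma$. The function $\mathcal E$ is algebraic and is analytic for $\operatorname{Re}\zeta>0$. It extends continuously to the imaginary axis. By (2), $\operatorname{Re}\mathcal E'<0$, so the odd function $\nu(\gamma)=-\operatorname{Im}\mathcal E(i\gamma)$ is nondecreasing.

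Put $\gamma_N=\sup\{\gamma:\nu(\gamma)=0\}$. It is positive because the Hermitian ground state at $\zeta=0$ is simple. Above $\gamma_N$ we have $\nu>0$, which gives the conjugate pair. Below it, Schwarz reflection continues $\mathcal E$ to $\overline{\mathcal E(-\bar\zeta)}$, the ground-state energy in the left half-plane. So $\delta_N\ge\gamma_N-\gamma$, and Lemma 2 gives the gap. If $\mathcal E$ were analytic at $i\gamma_N$, then $\nu$ would vanish beyond $\gamma_N$. Hence this point is a branch point.

Let $\alpha(t)$ be the first positive zero of $\operatorname{Tr}e^{-tH}$ as a function of $\gamma$. The gap bound gives $\liminf_{t\to\infty}\alpha(t)\ge\gamma_N$. If $\limsup\alpha(t)>\gamma_N$, Lemma 2 would give $g>0$ somewhere above $\gamma_N$, which is impossible. Thus $\alpha(t)\to\gamma_N$. The monotonicity of [17] passes to $\alpha(t)$ by the Trotter formula and Hurwitz's theorem, and hence to $\gamma_N$.

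Deleting every second bond now bounds $\gamma_N$ by the threshold of two coupled spins. In their triplet sector, $x=-E_0-|J|$ solves
$$(x+2|J|)(x^2+4\gamma^2)=4x.$$
This root is positive at $\gamma=0$ and cannot vanish for $\gamma>0$. It therefore stays positive below the threshold, which gives (4). ∎

### 3.2. Energy gap near and beyond the exceptional point

Let $b^+=|1\rangle\langle0|$ and $b^-=|0\rangle\langle1|$.

**Lemma 3.** *There are constants $q\in(0,10^{-3})$ and $\theta>0$ with the following property. Let $L=\sum_n(a_n+v_n)$, where $a_n$ is a real matrix on site $n$ and $v_n$ is a real matrix on sites $n,n+1$. Suppose that*
$$\|a_n-b_n^+-\epsilon_nb_n^-\|\le\theta\ \text{ for some }\epsilon_n\in[0,1],\qquad\|v_n-q\,b_n^-b_{n+1}^-\|\le\theta .$$
*Then all entries of $e^L$ are positive, for every $N\ge4$.*

*Proof.* **Step 1: expansion in arcs.** Take $\theta\le q$ and expand $e^L$ in a Dyson series in the $v_n$. The terms that use a given set of bonds factorize over its connected components. For an arc $I$ of $k$ sites, let $W_I$ be the sum of the terms on $I$ that use all $k-1$ internal bonds. Then
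$$\|W_I\|\le e^{2k}(e^{2q}-1)^{k-1}\le K\lambda^{k-1},\qquad K=52,\quad\lambda=Kq .$$

Let $W_I^0$ be the same operator for $a_n=b_n^++\epsilon_nb_n^-$ and $v_n=qb_n^-b_{n+1}^-$. The bound above also holds for complex deviations from these values of norm up to $q$. Schwarz's lemma therefore gives $\|W_I-W_I^0\|\le\vartheta K\lambda^{k-1}$, with $\vartheta=2\theta/q$.

All Dyson terms of $W_I^0$ have nonnegative entries. The entries of $e^{(1-s)b^+}b^-e^{sb^+}$ are $1$, $s$, $1-s$ and $s(1-s)$. So for $k=2$ every entry of $W_I^0$ is at least $q\int_0^1s^2(1-s)^2ds=q/30$. Since $b^-e^{sb^+}b^-=s\,b^-$, for $k=3$ every entry is at least $c_3q^2$, with an absolute constant $c_3>0$.

Put $\rho=\sqrt{q/80}$ and fix $q$ so small that $\lambda\le\rho/2$. Put $\beta=\min(\rho^2,c_3q^2/4)$. Fix an entry of $e^L$, and let $w(I)$ be the corresponding entry of $W_I$. For small $\vartheta$,

$$\begin{gathered}
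-\vartheta K\lambda^{|I|-1}\le w(I)\le K\lambda^{|I|-1},\\
w(I)\ge2\rho^2\ \text{ if }|I|=2,\qquad w(I)\ge2\beta\ \text{ if }|I|=3.
\end{gathered}\tag{5}$$

**Step 2: open chains.** Let $P_n$ be the sum of $\prod w(I)$ over all partitions of the first $n$ sites of a given arc into subarcs. Set $P_0=1$ and $P_{-1}=0$. Then $P_n=\sum_{k=1}^nw_kP_{n-k}$, where $w_k$ is the weight of the last $k$ sites. We prove by induction that

$$P_n\ge\rho^2|P_{n-2}|+\beta|P_{n-3}|\qquad(n\ge2).\tag{6}$$

Put $U_j=\max(|P_j|,\rho|P_{j-1}|)$. The induction hypothesis gives $U_j\ge\rho U_{j-1}$ for $1\le j<n$. Hence $|P_{n-2-j}|\le\rho^{-j}U_{n-2}$. The recursion and $\lambda\le\rho/2$ then give $|P_{n-1}|\le2KU_{n-2}$.

In the recursion for $P_n$, a negative term can arise only from a negative $w_k$ or from $P_1\ge-\vartheta K$. The losses are bounded as follows:

- a negative $w_1$ costs at most $2K^2\vartheta U_{n-2}$;
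- negative $w_k$ with $k\ge2$ cost at most $2K\lambda\vartheta U_{n-2}$ in total;
- replacing $P_1$ by $|P_1|$ costs at most $2K^2\vartheta\lambda^{n-2}\le2K^2\vartheta U_{n-2}$.

Therefore
$$P_n\ge2\rho^2|P_{n-2}|+2\beta|P_{n-3}|-5K^2\vartheta\,U_{n-2}.$$
Since $U_{n-2}\le|P_{n-2}|+|P_{n-3}|$, this proves (6) when $5K^2\vartheta\le\beta$.

In particular $P_n\ge\beta U_{n-2}>0$. With $B=2K/\beta$ we get $U_n\le BP_n$, and so

$$|P_{n-j}|\le B\rho^{-j}P_n\qquad(n\ge2,\ 0\le j\le n).\tag{7}$$

The same bound holds when sites are removed from the other end.

**Step 3: closing the ring.** The terms that do not use the bond $(N,1)$ sum to $P_N>0$. The term that uses all $N$ bonds is at least $-\vartheta\lambda^N$, by the argument of Step 1.

Every other term has an arc through the bond $(N,1)$, with $i\ge1$ sites on one side and $j\ge1$ on the other. By (7), the sum over the remaining sites has modulus at most $B^2\rho^{-i-j}P_N$. That sum is positive unless exactly one site remains. The total negative contribution is thus at most

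$$\vartheta KB^2P_N\sum_{i,j\ge1}\lambda^{i+j-1}\rho^{-i-j}+\vartheta NK^2\lambda^{N-2}+\vartheta\lambda^N .$$

We have $1\le B\rho^{-N}P_N$ and $\lambda\le\rho/2$. So this is at most $C_q\vartheta P_N$, with $C_q$ independent of $N$. Choose $\vartheta<1/C_q$. ∎

Let $C(n)=\langle R|Z_1Z_{1+n}|R\rangle/\langle R|R\rangle$ be the correlation function used in [5].

**Theorem 3.** *There are constants $c\in(0,\frac12]$ and $J_0>0$ such that, for $0<J\le J_0$ and*
$$1-3J^{2/3}\le\gamma\le1+cJ^{2/3},$$
*one has $\delta_N\ge cJ^{2/3}$ for all $N$. Hence $g\ge2cJ^{2/3}$ and $m_*=0$. Moreover, $\sum_{n=0}^{N-1}C(n)\le2$.*

*Proof.* Put $s_n=(-1)^n$ and $b_n^\pm=(X_n\pm is_nZ_n)/2$. These are raising and lowering operators in an orthonormal basis of site $n$. With $y_n=\gamma+s_n\alpha$,

$$-H(i\alpha)=\sum_n\big[(1+y_n)b_n^++(1-y_n)b_n^-\big]+J\sum_n(b_n^+-b_n^-)(b_{n+1}^+-b_{n+1}^-).$$

Let $\tau=(q/4J)^{1/3}$, and conjugate each site by $D=\operatorname{diag}(1,1/2\tau)$. This turns $-\tau H(i\alpha)$ into $L=\sum(a_n+v_n)$ with

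$$a_n=\tfrac12(1+y_n)\,b_n^++2\tau^2(1-y_n)\,b_n^-,$$
$$v_n=q\,b_n^-b_{n+1}^--\tau J\,(b_n^+b_{n+1}^-+b_n^-b_{n+1}^+)+\frac J{4\tau}\,b_n^+b_{n+1}^+ .$$

For $|\alpha|\le cJ^{2/3}$ we have $-c\le2\tau^2(1-y_n)\le1$. The quantities $y_n-1$, $\tau J$ and $J/\tau$ are $O(J^{2/3})$. So Lemma 3 applies when $c$ and $J_0$ are small. Perron's theorem gives $g(i\alpha)>0$, and Lemma 2 gives the claims about $\delta_N$, $g$ and $m_*$.

For the correlations take $\alpha=0$. After decreasing $c$ and $J_0$, Lemma 3 still applies if each site is further conjugated by $O^{-1}$, where $O=1+\epsilon(b^++b^-)$ and $\epsilon>0$ is small and fixed. Thus $R$ is a positive combination of tensor products of the vectors $(1,2\tau\epsilon)$ and $(\epsilon,2\tau)$. For small $J$ the angle between these two vectors is less than $\pi/4$. In this basis $e^{i\zeta Z_n}$ is a rotation by $\pm\zeta$. With $M=\sum Z_n$, it follows that $\langle R|e^{i\zeta M}|R\rangle>0$ for real $|\zeta|\le\pi/4$.

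By continuity from $h>0$, we have $R\in\mathcal S_1$. The polynomial $\sum_\sigma|R(\sigma)|^2z^{(N-M(\sigma))/2}$ therefore has no zero in the unit disc. It is palindromic by the symmetry $\Theta$, so its $N$ zeros are $e^{i\varphi_j}$ with $\pi/2\le|\varphi_j|\le\pi$. Differentiating its logarithm twice gives
$$N\sum_nC(n)=\sum_j\sin^{-2}(\varphi_j/2)\le2N.\qquad∎$$

### 3.3. Spin polarization in the ground state

We use a space-time contour expansion of the standard kind [18]. Imaginary fields of any size do not harm its convergence, because flipping all spins in a region only conjugates the weight of that region.

**Theorem 4.** *There is a constant $C_0$ such that $m_*\ge\frac12$ whenever $J\ne0$ and $\max(|J|,\gamma)\ge C_0$.*

*Proof.* Take the open chain with extra spins at $0$ and $N+1$ frozen to $+$. Let $h=i\alpha$ with $|\alpha|\le1$, and put $y_n=\gamma_n+\alpha$.

**Step 1: reduction to a small perturbation.** We claim that, up to an additive constant,

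$$H=S\Big(H_{\rm cl}+\sum_nV_n\Big)S^{-1},\qquad H_{\rm cl}=|J|\sum_n(1-Z_nZ_{n+1})-i\sum_n\omega_nZ_n .$$

Here the $\omega_n$ are real, $S=\bigotimes S_n$, and $V_n$ acts on sites $n,n+1$. Moreover $\|V_n\|\le\kappa|J|$ and $\|S_n^{\pm1}-1\|\le\kappa$, with $\kappa=O(1/C_0)$.

If $|J|\ge C_0$, take $S=1$ and $V_n=-X_n$. If $\gamma\ge C_0$, take $S_n=e^{\chi_nY_n/2}$ with $\tanh\chi_n=-1/y_n$, and $\omega_n=y_n/\cosh\chi_n$. Then

$$S_n^{-1}(X_n+iy_nZ_n)S_n=i\omega_nZ_n,\qquad S_n^{-1}Z_nS_n=Z_n\cosh\chi_n-iX_n\sinh\chi_n,\tag{8}$$

and the last operator is $Z_n+O(1/\gamma)$. In both cases $S$ and all bulk terms commute with $\Theta$.

**Step 2: contours.** Let $t$ be a multiple of $\tau=b/|J|$, with $b$ to be chosen. In $\psi_t^T\psi_t=\langle{+}\cdots{+}|e^{-2tH}|{+}\cdots{+}\rangle$, insert the $Z$ basis after each time step $\tau$. In each step write $S_n^{\pm1}=1+(S_n^{\pm1}-1)$ and expand in a Dyson series in the $V_n$.

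A *cell* is one site during one step. It is *active* if a chosen factor $V_n$ or $S_n^{\pm1}-1$ acts on it. An inactive cell has constant spin. A cell is *bad* if it is active, or if a horizontal neighbour is active or has the opposite spin. All other cells are *good*. Cells outside the box are inactive and good, with spin $+$.

Good cells that share an edge have equal spins, and each good cell in the box contributes the phase $e^{\pm i\tau\omega_n}$. A *contour* $\Gamma$ is a connected component of bad cells, with corner contact counted, together with its spins and its set of active cells. The remaining weight factorizes over contours.

Since $\|e^{-sH_{\rm cl}}\|\le1$, a maximal horizontal run of $k$ active cells has weight at most $[\mathrm{const}\cdot\max(\kappa,e^{\kappa b}-1)]^{k/2}$. Two inactive neighbours with opposite spins contribute $e^{-2b}$. Given $\epsilon>0$, choose first $b$ and then $C_0$ large. Then every contour weight satisfies $|w(\Gamma)|\le\epsilon^{|\Gamma|}$. The number of contours of size $k$ through a given cell is at most exponential in $k$.

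**Step 3: convergence.** Let $\mathcal Z^\pm(\Lambda)$ be the partition function of a region $\Lambda$ with $\pm$ boundary condition. Summation over external contours [19, Ch. 7] writes $\mathcal Z^+(\Lambda)$ as a phase times the partition function of non-touching contours with weights $\tilde w$, where

$$|\tilde w(\Gamma)|=|w(\Gamma)|\,\left|\frac{\mathcal Z^-(\operatorname{Int}_-\Gamma)}{\mathcal Z^+(\operatorname{Int}_-\Gamma)}\right| .$$

Here $\operatorname{Int}_-\Gamma$ is the part of the interior of $\Gamma$ that has $-$ boundary spins.

Interiors contain only bulk terms, so $\Theta$ gives $\mathcal Z^-=\overline{\mathcal Z^+}$ there. Suppose inductively that $\mathcal Z^+\ne0$ in all smaller regions. Then $|\tilde w(\Gamma)|\le\epsilon^{|\Gamma|}$. For small $\epsilon$ the Kotecký–Preiss theorem [20] shows that $\mathcal Z^+(\Lambda)\neq0$, which closes the induction. It also expresses the logarithm as an absolutely convergent sum over clusters. The clusters containing a contour that covers or surrounds a given cell contribute $O(\epsilon)$.

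Now insert $iZ_n$ at time $t$. This factor is unimodular and commutes with $\Theta$, so the same expansion applies. The overall phase is multiplied by $i$, and only contours that cover or surround the insertion change their weight. Hence

$$\frac{\psi_t^TZ_n\psi_t}{\psi_t^T\psi_t}=e^{O(\epsilon)},\tag{9}$$

uniformly in $n$, $N$, $t$ and $\alpha$.

**Step 4: real fields.** For small $\epsilon$, the real part of the left side of (9) is at least $\frac12$ on the segment $h=i\alpha$, $|\alpha|\le1$. By (2) it is positive and harmonic for $\operatorname{Re}h>0$. The Poisson formula bounds it below by $\pi^{-1}\arctan(1/h)$ for real $h>0$. Let $t\to\infty$, average over $n$, and let $N\to\infty$. This gives $m(h)\ge\pi^{-1}\arctan(1/h)$, and so $m_*\ge\frac12$. ∎

### 3.4. The order parameter: weak-coupling scaling

Let $\mathcal M(d)$ be the spontaneous staggered magnetization of the XXZ chain $\sum_n(X_nX_{n+1}+Y_nY_{n+1}+d\,Z_nZ_{n+1})$. We define it as minus the right derivative of the ground-state energy per site with respect to a staggered field, at zero field.

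Aizenman, Duminil-Copin and Warzel [21] proved that this chain has Néel-ordered ground states for every $d>1$. Using them as trial states gives $\mathcal M(d)>0$. Baxter's exact solution [22], which the proof below does not use, gives
$$\mathcal M(d)=\prod_{k\ge1}\Big(\frac{1-x^{2k}}{1+x^{2k}}\Big)^2,\qquad x+x^{-1}=2d,\quad 0<x<1 .$$

**Theorem 5.** *For every $\gamma>1$,*
$$\lim_{\eta\downarrow0}\ \lim_{J\downarrow0}\ m(J\eta)=\frac{\gamma}{\sqrt{\gamma^2-1}}\;\mathcal M(2\gamma^2)>0.\tag{10}$$

The limit $N\to\infty$ is taken first here. As a biorthogonal expectation, $m$ may exceed 1.

*Proof.* Let $\omega=\sqrt{\gamma^2-1}$, $s_n=(-1)^n$ and $Q=\sum s_nZ_n$. Apply (8) with $y_n=s_n\gamma$. This turns $H(J\eta)/J$ into $-i\omega Q/J+V$, where

$$V=-\sum_n\tilde Z_n\tilde Z_{n+1}-\eta\sum_n\tilde Z_n,\qquad\tilde Z_n=(\gamma Z_n+is_nX_n)/\omega .$$

The part of $V$ that commutes with $Q$ is

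$$V_0=-\frac1{2\omega^2}\sum_n\big(X_nX_{n+1}-Y_nY_{n+1}+2\gamma^2Z_nZ_{n+1}\big)-\frac{\eta\gamma}\omega\sum_nZ_n .$$

It is Hermitian for real $\eta$. Conjugation by $Y_n$ on the odd sites turns it into the XXZ chain with $d=2\gamma^2$, multiplied by $1/2\omega^2$, in the staggered field $\eta\gamma/\omega$. Let $\varepsilon_\ell(\eta)$ be its lowest eigenvalue on an open chain of even length $\ell$, and let $\varepsilon(\eta)=\lim\varepsilon_\ell/\ell$.

On such a block choose $W$ with $i\omega[W,Q]=V-V_0$. Conjugation by $1+JW$ then gives $-i\omega Q/J+V_0+O_\ell(J)$. The first two terms form a normal matrix, so $E_0^{\rm open}(\ell)/J=\varepsilon_\ell+O_\ell(J)$. Iterating (3) yields
$$e(J\eta)/J\le\big(\varepsilon_\ell+O_\ell(J)\big)/\ell .$$

For the opposite bound, cut a long chain into blocks of length $\ell$ and apply this conjugation to each. For small $J$, every bond between blocks then has norm at most a constant $C_\gamma$. The real part of an eigenvalue is at least the lowest eigenvalue of the Hermitian part, so
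$$e(J\eta)/J\ge\big(\varepsilon_\ell-C_\gamma-O_\ell(J)\big)/\ell .$$

Letting $J\downarrow0$ and then $\ell\to\infty$ gives $e(J\eta)/J\to\varepsilon(\eta)$ for all $\eta>0$. By (2), the holomorphic functions $-e'(J\eta)$ have nonnegative real part for $\operatorname{Re}\eta>0$, so they form a normal family. They are real for real $\eta$, and their integrals over real intervals converge. Hence $m(J\eta)\to-\varepsilon'(\eta)$. Since $\varepsilon$ is concave, letting $\eta\downarrow0$ gives (10). ∎

## 4. Phase diagram of the chain

Call a point $(J,\gamma)$ *paramagnetic* if $\inf_Ng>0$ and $m_*=0$. Call it *ordered* if $m_*>0$. Put
$$\gamma_a=\big(1-(2|J|)^{2/3}\big)^{3/2}\ \text{ for }|J|\le\tfrac12,\qquad\gamma_a=0\ \text{ otherwise}.$$

**Theorem 6.** *Let $c$, $J_0$ and $C_0$ be as above.*

1. *For $J>0$ the ground state preserves $\mathcal{PT}$ symmetry for every $\gamma$ and every even $N$.*
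2. *The following regions are paramagnetic:*
   - *$\gamma<\gamma_a$, for either sign of $J$, with $g\ge2(\gamma_a-\gamma)$;*
   - *$J>0$ and $\gamma^2+4J^2<1$;*
   - *$0<J\le J_0$ and $0\le\gamma\le1+cJ^{2/3}$, with $g\ge2cJ^{2/3}$.*
3. *The region $J\ne0$, $\max(|J|,\gamma)\ge C_0$ is ordered. The order is ferromagnetic for $J>0$ and antiferromagnetic for $J<0$.*
4. *For $J<0$ the unique $\mathcal{PT}$-breaking threshold obeys $\gamma_a\le\gamma_N\le\gamma_d$ and $\limsup_N\gamma_N\le\max(1-|J|,0)$. For small $|J|$, uniformly in $N$,*
$$0.94\,|J|^{2/3}\le1-\gamma_N\le2.39\,|J|^{2/3}.$$

*Proof.* Parts 1 and 3 are Theorems 1 and 4.

The first two regions of part 2 follow from Lemma 2 and the Proposition of Section 5. We have $\gamma_a\ge1-\frac32(2|J|)^{2/3}\ge1-2.39|J|^{2/3}$. So the first region covers $\gamma\le1-3J^{2/3}$, with $\gamma_a-\gamma\ge\frac12J^{2/3}$. Theorem 3 covers the rest of the third region.

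In part 4, the bound $\gamma_N\ge\gamma_a$ holds because $g>0$ forces $E_0$ to be real. At $\gamma=0$, Theorem 2 bounds $2\gamma_N$ by the gap of the Hermitian chain, which tends to $2\max(1-|J|,0)$ [2]. For small $|J|$ the maximum in (4) is attained at $x\sim(4|J|)^{1/3}$. This gives $1-\gamma_d\sim\frac38(4|J|)^{2/3}$, and $\frac384^{2/3}>0.94$. ∎

Now fix $\gamma$ with $1<\gamma<1+cJ_0^{2/3}$ and increase $J$ from zero. In the scaling limit $J\downarrow0$ the order parameter has the positive value (10). The chain is a gapped paramagnet on the interval
$$\big((\gamma-1)/c\big)^{3/2}\le J\le J_0 .$$
It is ferromagnetic for $J\ge C_0$.

This proves the intermediate paramagnet reported in [5], and a transition from it to the ferromagnet at larger $J$. For the other transition of [5] our result is weaker. Equation (10) sends $h$ to zero together with $J$, so it does not prove $m_*>0$ at a fixed small $J$. We have proved that stronger statement only for $\gamma\ge C_0$.

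## 5. Bounds on the phase diagram from a Bethe–Peierls recursion

The Bethe–Peierls method replaces the surroundings of a spin by effective fields. It becomes exact if the effective real fields may vary from site to site. This is Weitz's recursion, which Peters and Regts applied to Lee–Yang zeros on graphs of bounded degree [23]. We use a continuous-time version with different sectors on the two sublattices. It relies only on Section 2.

**Proposition.** *If $\gamma<\gamma_a$, then $\delta_N\ge\gamma_a-\gamma$. If $J>0$ and $\gamma^2+4J^2<1$, then $\inf_N\delta_N>0$.*

*Proof.* Suppose there are angles $a_n,b_n\in(0,\pi/2)$ such that, for all $|\alpha|\le\delta$,

$$\begin{aligned}
\gamma_n+\alpha+|J|(\tan a_{n-1}+\tan a_{n+1})&<\sin a_n,\\
-\gamma_n-\alpha+|J|(\tan b_{n-1}+\tan b_{n+1})&<\sin b_n .
\end{aligned}\tag{11}$$

We first show that this implies $\delta_N\ge\delta$.

Up to a positive factor, the Trotter approximation to $\operatorname{Tr}e^{-tH(h)}$ with step $\epsilon$ is an Ising partition function on a torus. Its horizontal couplings are $K=\epsilon|J|$, and its vertical couplings obey $\tanh K=e^{-2\epsilon}$. The field in column $n$ has imaginary part $\epsilon(\gamma_n+\alpha)$, where $\alpha=\operatorname{Im}h$.

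Consider any subset $\Lambda$ of the vertices, with *arbitrary* real parts of the fields. For $v\in\Lambda$ in column $n$, let $\mathcal Z_\pm$ be the partition functions with $\sigma_v=\pm1$. We prove by induction on $|\Lambda|$ that they are nonzero and that

$$\mathcal Z_+/\mathcal Z_-=e^{2(\xi_v+i\phi_v)},\qquad\xi_v\in\mathbb R,\quad-b_n\le\phi_v\le a_n .$$

We also prove that $-b_n/2\le\phi_v\le a_n/2$ if $v$ has at most one vertical neighbour in $\Lambda$. Since $|\phi_v|<\pi/2$, the full partition function $\mathcal Z_++\mathcal Z_-$ is then nonzero.

Fixing $\sigma_v$ adds real fields $\pm K$ at the neighbours of $v$, so $\mathcal Z_\pm\ne0$ by induction. Change these fields from $-K$ to $+K$ one neighbour at a time. The step at a neighbour $v'$ multiplies the partition function by
$$\frac{\cosh(\xi+i\phi+K)}{\cosh(\xi+i\phi-K)}.$$
Here $\xi+i\phi$ is the effective field of $v'$ in $\Lambda\setminus\{v\}$, for some choice of real fields. The argument of this ratio equals that of
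$$\cosh2\xi+\cosh2K\cos2\phi+i\sinh2K\sin2\phi .$$
It lies between $0$ and its value at $\xi=0$, which is $2\arctan(\tanh K\tan\phi)$.

A vertical neighbour of $v$ has at most one vertical neighbour in $\Lambda\setminus\{v\}$. So if $v$ has $k\le2$ vertical neighbours,

$$\phi_v\le\epsilon\big[\gamma_n+\alpha+|J|(\tan a_{n-1}+\tan a_{n+1})\big]+k\Big(\frac{a_n}2-\epsilon\sin a_n\Big)+O(\epsilon^2).$$

By (11), for small $\epsilon$ this is at most $a_n/2$ when $k\le1$, and at most $a_n$ when $k=2$. The lower bounds follow in the same way, which closes the induction.

By Hurwitz's theorem, $\operatorname{Tr}e^{-tH(h)}\neq0$ on the strip $|\operatorname{Im}h|<\delta$. Lemma 2(b) then gives $\delta_N\ge\delta$.

It remains to choose the angles. With $a_n=b_n=a$, condition (11) holds if $\gamma+\delta<\sin a-2|J|\tan a$. At $\cos^3a=2|J|$ the right side equals $\gamma_a$. This proves the first claim, and the second when $\gamma=0$.

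For $J>0$ and $\gamma>0$, take $(a_n,b_n)=(a,b)$ on even sites and $(b,a)$ on odd sites. Condition (11) becomes
$$\gamma+\delta+2J\tan b<\sin a,\qquad2J\tan a+\delta<\gamma+\sin b .$$
If $\gamma^2+4J^2<1$, choose $\sin a$ slightly above $\gamma$, so that $2J\tan a<\gamma$. Both inequalities then hold for small $b$ and $\delta$, independently of $N$. ∎

## 6. Conclusions

We have proved that the Ising chain with staggered gain and loss has paramagnetic, ferromagnetic and $\mathcal{PT}$-broken antiferromagnetic phases, with bounds uniform in its length. The asymmetry between the two signs of $J$ has a structural cause. For $J>0$ the imaginary-time evolution is a positive map on matrices, which keeps the ground-state energy real. For $J<0$ the imaginary part of that energy is monotone in $\gamma$, which allows exactly one threshold.

The exceptional line approaches the single-qubit exceptional point with exponent $2/3$. On the ferromagnetic side, the interaction stabilizes a gapped paramagnet over a distance at least of order $J^{2/3}$ beyond that point. For $\gamma>1$ the weak-coupling order parameter is determined exactly by the XXZ chain with anisotropy $2\gamma^2$.

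We have not optimized the constants $c$, $J_0$ and $C_0$. Two questions remain open: the exact critical line for $J>0$, and a proof of order at fixed small $J$ for $1<\gamma<C_0$.
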